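\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pspec}{P.Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}

\title{On the Poisson spectra of algebras birational to a log-canonical torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
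We study affine complex Poisson domains whose field of fractions is log-canonical. No torus action, Ore presentation, smoothness or nondegeneracy is assumed. We determine, up to finite extension, the Poisson fields that arise from the Poisson prime factors of such algebras: they are exactly those whose symplectic foliation and leafwise symplectic form are given by logarithmic differentials. We deduce that the Poisson spectrum is a finite union of strata homeomorphic to affine varieties, and that the Poisson Dixmier--Moeglin equivalence holds. When the coefficients of the bracket are rational, every symplectic leaf is algebraic and the dimension of each stratum is a corank. The Poisson--Weyl field has no such property.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda=(\lambda_{ij})$ be an antisymmetric complex $n\times n$ matrix. We write $\C_\lambda(x_1,\dots,x_n)$ for the field of rational functions with the Poisson bracket
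\[
\{x_i,x_j\}=\lambda_{ij}x_ix_j ,
\]
and we call such a Poisson field \emph{log-canonical}. It is the semiclassical counterpart of the division ring of fractions of a quantum torus. The semiclassical limits of quantum matrices and of many related algebras have log-canonical fields of fractions \cite{GLa}. So does every cluster algebra with a compatible bracket \cite{GSV}.

The prime spectra of the standard quantum algebras rest on three results. Goodearl and Letzter \cite{GLe} cut the spectrum into finitely many strata, each homeomorphic to the spectrum of a commutative ring, and deduced the Dixmier--Moeglin equivalence. Cauchon \cite{Cau} showed that the prime factors are birational to quantum tori. Bell and Launois \cite{BL} computed the dimension of a stratum, in the uniparameter case, as the nullity of an antisymmetric matrix. Poisson versions of the first two results are due to Goodearl \cite{Go} and to Goodearl and Launois \cite{GLa}.

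To discuss these, we need some terminology. Let $A$ be an affine Poisson algebra, and let $\pspec A$ be the space of its prime ideals that are Poisson ideals. Such an ideal $P$ is \emph{Poisson primitive} if it is the largest Poisson ideal inside some maximal ideal. It is \emph{Poisson rational} if the Poisson centre of $\Fract(A/P)$ is $\C$. In general, locally closed points of $\pspec A$ are Poisson primitive, and Poisson primitive ideals are Poisson rational \cite[Propositions 1.7 and 1.10]{Oh}. The algebra satisfies the \emph{Poisson Dixmier--Moeglin equivalence} if the three conditions coincide. Brown and Gordon \cite{BG} asked whether this is always so, and a counterexample was found by Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM}.

The results of \cite{Go,GLa} need a torus with finitely many invariant Poisson primes. The description of the prime factors also needs an iterated Ore presentation. Neither is available in general. For a finitely generated upper cluster algebra, Muller, Nguyen, Trampel and Yakimov \cite{MNTY} describe a dense open torus orbit of symplectic leaves, and the difficulty lies in its complement. The field of fractions appears to carry no information about such a complement. We show that it controls the whole Poisson spectrum.

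Fix a subfield $k\subseteq\C$. For a field $F$, let $\Lambda^p(F)\subseteq\Omega^p_F$ be the $k$-span of the forms $\dlog f_1\wedge\dots\wedge\dlog f_p$, where $f_i\in F^*$ and $\dlog f=df/f$. For a Poisson field $L$, set $X_a=\{a,-\}$ and
\[
N(L)=\{\eta\in\Omega^1_L \mid \eta(X_a)=0\text{ for all }a\in L\}.
\]
The \emph{corank} of $L$ is $\cork L=\dim_L N(L)$. The corank of a Poisson domain is that of its field of fractions.

\begin{defn}\label{deflog}
A Poisson field $L$ is \emph{$k$-logarithmic} if it has a finite extension $L'$ such that
\begin{enumerate}
\item $N(L')$ has a basis $\alpha_1,\dots,\alpha_s$ contained in $\Lambda^1(L')$;
\item there is $\omega\in\Lambda^2(L')$ with $\omega(X_a,X_b)=\{a,b\}$ for all $a,b\in L'$.
\end{enumerate}
We say \emph{logarithmic} for $\C$-logarithmic.
\end{defn}

A log-canonical field with coefficients in $k$ is $k$-logarithmic, of corank $\dim\ker\lambda$ (Lemma \ref{lc}). Forms of the type in (2) come from $K_2$, and their role in cluster theory was brought out by Fock and Goncharov \cite{FG}. Our main result solves the quadratic Gelfand--Kirillov problem of \cite{GLa} for prime factors, up to finite extension, under a purely birational hypothesis.

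\begin{thm}\label{main}
\begin{enumerate}
\item Let $A$ be an affine Poisson domain such that $\Fract A$ is $k$-logarithmic, and let $P\in\pspec A$. Then $\Fract(A/P)$ is $k$-logarithmic, and
\[
\cork(A/P)\le\cork A+\hgt P .
\]
\item Conversely, every $k$-logarithmic Poisson field has a finite extension of the form $\Fract(A/P)$, where $A$ is an affine Poisson domain, $P\in\pspec A$, and $\Fract A$ is log-canonical with coefficients in $k$.
\end{enumerate}
\end{thm}

From this we obtain a stratification and a dimension formula without any group action.

\begin{thm}\label{strat}
Let $A$ be an affine Poisson domain such that $\Fract A$ is logarithmic. There are $P_1,\dots,P_r\in\pspec A$ and $f_i\in A\setminus P_i$ such that $\pspec A$ is the disjoint union of the strata
\[
\Sigma_i=\{Q\in\pspec A\mid Q\supseteq P_i,\ f_i\notin Q\},
\]
and the following hold.
\begin{enumerate}
\item The Poisson centre $S_i$ of $(A/P_i)[f_i^{-1}]$ is an affine algebra, and localization followed by contraction is a homeomorphism from $\Sigma_i$ onto $\spec S_i$.
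\item We have $\dim\Sigma_i\le\cork(A/P_i)$, with equality if $\Fract A$ is $\Q$-logarithmic.
\end{enumerate}
\end{thm}

The equality in (2) is the form taken here by the nullity formula of \cite{BL}. Unlike the strata attached to a torus action, the $\Sigma_i$ depend on choices.

\begin{thm}\label{dme}
Let $A$ be an affine Poisson domain such that $\Fract A$ is logarithmic. Then $A$ satisfies the Poisson Dixmier--Moeglin equivalence, and its Poisson primitive ideals are the closed points of the strata. If $\Fract A$ is $\Q$-logarithmic, then every symplectic leaf of $\spec A$ is locally closed in the Zariski topology.
\end{thm}

These theorems apply to every affine Poisson model of a cluster variety, however singular, and to the centres of many quantum algebras at roots of unity. Theorem \ref{dme} becomes false if one assumes instead that $\Fract A$ is a Poisson--Weyl field (Proposition \ref{weyl}). All our results concern Poisson algebras. The analogue for generic $q$ is stated only as a conjecture.

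The closest precedent for our method is Kaledin's proof that symplectic singularities have finitely many leaves \cite{Ka}. From it we take the idea of lifting Hamiltonian vector fields to a blow-up and applying Hodge theory to the fibres. In our setting the forms have poles and the bracket is degenerate, so the symplectic foliation has to be carried along. We do this one divisor at a time, and then descend by means of Borel's fixed point theorem. For irrational coefficients, the stratification also uses a finiteness theorem of Poizat \cite{Po} on intersections with cosets of tori.

Section 2 collects the facts we need about logarithmic forms. Theorem \ref{main} is proved in \S3, and Theorems \ref{strat} and \ref{dme} in \S4. In \S5 we give applications and treat the Poisson--Weyl field. The conjecture is in \S6.

The following conventions are in force.
\begin{enumerate}
\item[$(i)$] Algebras and varieties are over $\C$ unless another base is named, and varieties are irreducible. Fields other than $k$ and completions are finitely generated extensions of $\C$. We write $\Omega^p_F$ for $\Omega^p_{F/\C}$.
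\item[$(ii)$] Derivations and Poisson brackets extend uniquely to finite field extensions, and the extensions keep the same names.
\item[$(iii)$] A \emph{Casimir} is an element of the Poisson centre $Z_p$.
\item[$(iv)$] We use the following standard facts. A derivation of an affine domain extends to its normalization \cite{Se1} and preserves the ideal of the singular locus \cite{Se2}. If it preserves an ideal, it preserves the primes minimal over that ideal.
\end{enumerate}

\section{Logarithmic Poisson fields}

\subsection{Logarithmic forms}

Every form in $\Lambda^p(F)$ is closed. Every $\alpha\in\Lambda^1(F)$ can be written as $\sum c_i\dlog z_i$ with the $c_i\in k$ linearly independent over $\Q$. The residue of $\alpha$ at a divisorial valuation $v$ is then $\sum c_iv(z_i)$, which vanishes only if all the $v(z_i)$ do. Taking $k=\C$ and looking at a normal projective model of $F$, we see that
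\begin{equation}\label{inj}
\dlog\colon\ \C\otimes_{\mathbb Z}(F^*/\C^*)\longrightarrow\Omega^1_F\quad\text{is injective.}
\end{equation}

\begin{lem}\label{hodge}
Let $Z$ be a smooth projective variety over a field $L$. If a global section of $\Omega^2_{Z/L}$ is an $L$-linear combination of forms $\dlog f\wedge\dlog g$, then it is zero.
\end{lem}
\begin{proof}
Choose an abstract embedding $L\to\C$, change base, and pass to a component. We may then assume $L=\C$. Let $U\subseteq Z$ be a dense open set on which all the functions involved are units. We use the mixed Hodge structure on $H^2(U,\C)$ \cite[\S3.2]{De}.

The class of $\dlog f\wedge\dlog g$ is real and lies in $F^2$. So the class of our form lies in $F^2\cap\overline{F^2}$. It comes from $H^2(Z,\C)$, so it also lies in $W_2$, which is pure of weight $2$. Hence the class is zero. Forms with logarithmic poles on a normal crossings compactification of $U$ inject into $H^2(U,\C)$, so the form is zero.
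\end{proof}

\subsection{First properties}

\begin{lem}\label{lc}
If $\lambda$ has entries in $k$, then $L=\C_\lambda(x_1,\dots,x_n)$ is $k$-logarithmic, of corank $\dim\ker\lambda$.
\end{lem}
\begin{proof}
The value of $\dlog x_j$ on $x_i^{-1}X_{x_i}$ is $\lambda_{ij}$. So $N(L)$ is spanned by the forms $\sum c_j\dlog x_j$ with $c\in k^n$ and $\lambda c=0$. The normal form of alternating matrices gives an antisymmetric matrix $\mu$ over $k$ with $\lambda\mu\lambda^{T}=\lambda$. Take $\omega=\sum_{i<j}\mu_{ij}\dlog x_i\wedge\dlog x_j$.
\end{proof}

For a finite extension $L'/L$ we have $N(L')=L'\otimes_LN(L)$. Thus $L$ is $k$-logarithmic if and only if $L'$ is. Moreover $Z_p(L')$ is algebraic over $Z_p(L)$, since the minimal polynomial of a Casimir has Casimir coefficients. Given condition (1) of Definition \ref{deflog}, condition (2) is equivalent to
\begin{equation}\label{ham}
da+\iota_{X_a}\omega\in L'\alpha_1+\dots+L'\alpha_s\qquad(a\in L').
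\end{equation}

\begin{lem}\label{centre}
We have $\trdeg Z_p(L)\le\cork L$, with equality if $L$ is $\Q$-logarithmic.
\end{lem}
\begin{proof}
The differentials of Casimirs lie in $N(L)$, which gives the inequality. If $k=\Q$, we may rescale the $\alpha_j$ so that $\alpha_j=\dlog z_j$. The $z_j$ are then algebraically independent Casimirs of $L'$.
\end{proof}

\subsection{Models inside a torus}

\begin{lem}\label{model}
Let $B$ be an affine Poisson domain with $k$-logarithmic field of fractions, and let $L'$, $\alpha_j$, $\omega$ be as in Definition \ref{deflog}. There is a nonzero $f\in B$ such that the normalization $U'$ of $\spec B[f^{-1}]$ in $L'$ has these properties:
\begin{enumerate}
\item $U'$ is smooth and \'etale over $\spec B[f^{-1}]$, and hence is a Poisson variety;
\item $U'$ is closed in a torus $G$, and the $\alpha_j$ and $\omega$ are restrictions of translation-invariant forms $\tilde\alpha_j$ and $\tilde\omega$ on $G$ with coefficients in $k$;
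\item at each point of $U'$, the $\alpha_j$ are a basis of the annihilator of the Hamiltonian vectors.
\end{enumerate}
\end{lem}
\begin{proof}
Conditions (1) and (3) hold on a dense open set. Take generators of the coordinate ring of the normalization, together with the functions occurring in the $\alpha_j$ and in $\omega$. After inverting one more element of $B$, these are all units. Together with $f$, they define the embedding in (2).
\end{proof}

\section{Poisson prime factors}

In \S\S3.1--3.5, $A$ is an affine Poisson domain.

\subsection{Varieties with an action of $A$}

\begin{defn}
An \emph{$A$-variety} is a variety $Z$, projective over $\spec A$, with a relatively ample invertible sheaf $H$ and degree zero derivations $\xi_a$ $(a\in A)$ of $\bigoplus_{m\ge0}H^m$. We require that $\xi_a$ is $\C$-linear in $a$, and that
\[
[\xi_a,\xi_b]=\xi_{\{a,b\}},\qquad \xi_{ab}=a\xi_b+b\xi_a,\qquad \xi_a(b)=\{a,b\}\qquad(a,b\in A).
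\]
A closed subset of $Z$ is \emph{invariant} if its ideal sheaf is stable under all the $\xi_a$.
\end{defn}

For instance, $\spec A$ is an $A$-variety with $H$ trivial and $\xi_a=X_a$.

\begin{lem}\label{blow}
Let $C\subsetneq Z$ be an invariant closed subvariety of an $A$-variety. There is a prime divisor $E$ on a normal birational model of $Z$ with the following properties. It maps onto $C$, the $\xi_a$ preserve its valuation ring and the maximal ideal of that ring, and the induced derivations make $E$ an $A$-variety.
\end{lem}
\begin{proof}
Let $I$ be the ideal sheaf of $C$. The $\xi_a$ act on $\bigoplus_m I^mH^{md}$ for every $d$. So they act on the blow-up of $I$, and on an invertible sheaf on it that is relatively ample for large $d$. The action extends to the normalization. The components of the exceptional divisor are invariant, and at least one of them maps onto $C$.
\end{proof}

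The next definition records what survives of Definition \ref{deflog} on an $A$-variety, which need not carry a Poisson bracket.

\begin{defn}
A \emph{frame of size $s$} on an $A$-variety $Z$ consists of a finite extension $F'$ of $\C(Z)$, forms $\alpha_1,\dots,\alpha_s\in\Lambda^1(F')$ that are linearly independent over $F'$, and a form $\omega\in\Lambda^2(F')$, such that
\begin{equation}\label{frame}
\alpha_j(\xi_a)=0,\qquad da+\iota_{\xi_a}\omega\in F'\alpha_1+\dots+F'\alpha_s\qquad(a\in A,\ 1\le j\le s).
\end{equation}
\end{defn}

By \eqref{ham}, if $\Fract A$ is $k$-logarithmic then $\spec A$ has a frame of size $\cork A$.

\subsection{Limits of logarithmic $1$-forms}\label{limits}

Let $v$ be a divisorial valuation of a field $F'$, with uniformizer $t$ and residue field $\kappa$. Lift a transcendence basis of $\kappa$ to elements $y_i$ of the valuation ring. Choose a coefficient field containing them, so that the completed valuation ring is $\widehat{\co}=\kappa[[t]]$. Put
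\[
\widehat F=\kappa((t)),\qquad \overline\Omega=\Omega^1_\kappa\oplus\kappa\dlog t,\qquad \Omega=\overline\Omega[[t]].
\]
Thus $\Omega$ is the free $\widehat\co$-module on the $dy_i$ and $\dlog t$. It contains $\Lambda^1(\widehat F)$, the $k$-span of the forms $\dlog f$ with $f\in\widehat F^*$. For $\theta$ in $\Omega$, or in an exterior power of $\Omega$, we write $\bar\theta$ for its constant term. If $\theta\in\Lambda^1(\widehat F)$, then $\bar\theta\in\Lambda^1(\kappa)\oplus k\dlog t$.

Suppose $F'$ is finite over $F$, and $u$ is a uniformizer of $v|_F$. Then the $y_i$ may be chosen in $F$, and $\dlog u$ may replace $\dlog t$ in the basis of $\Omega$. So a derivation of $F$ that preserves the valuation ring and its maximal ideal defines a linear form $\Omega\to\widehat\co$.

Independent forms may have dependent constant terms. The following lemma repairs this without leaving the class of logarithmic forms.

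\begin{lem}\label{limit}
Let $\alpha_1,\dots,\alpha_s\in\Lambda^1(\widehat F)$ be linearly independent over $\widehat F$. Their $\widehat F$-span has a basis $\theta_1,\dots,\theta_s\in\Lambda^1(\widehat F)$ such that $\bar\theta_1,\dots,\bar\theta_s$ are linearly independent over $\kappa$.
\end{lem}
\begin{proof}
Among the bases contained in $\Lambda^1(\widehat F)$, choose one that minimizes the $t$-adic order of $\theta_1\wedge\dots\wedge\theta_s$. Suppose this order is positive. After renumbering, there is $r\ge0$ such that $\bar\theta_1,\dots,\bar\theta_r$ are independent and
\[
\bar\theta_{r+1}=g_1\bar\theta_1+\dots+g_r\bar\theta_r,\qquad g_i\in\kappa .
\]
Let $\theta\in\Omega$ be closed, with $\theta\equiv\bar\theta\pmod{t^m}$ for some $m\ge1$. Contracting each homogeneous part with $t\partial_t$ shows that $\theta=\bar\theta+d\nu$ for some $\nu\in t^m\widehat\co$.

We first reduce to the case where $\theta_i=\bar\theta_i$ for all $i\le r$. Suppose that $\theta_i=\bar\theta_i+d\nu_i$ with $\nu_i\in t^m\widehat\co$ for $i\le r$. By independence, there is a derivation $\zeta\in t^m\mathrm{Hom}(\Omega,\widehat\co)$ with $\bar\theta_i(\zeta)=-\nu_i$ for $i\le r$. It raises orders by at least $m$, so $\exp\zeta$ is a continuous automorphism of $\widehat\co$. Since $\theta_i$ is closed,
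\[
(\exp\zeta)\,\theta_i\equiv\theta_i+d\big(\theta_i(\zeta)\big)\equiv\bar\theta_i\pmod{t^{2m}} .
\]
Repeating this and passing to the limit, we get an automorphism that takes $\theta_i$ to $\bar\theta_i$ for all $i\le r$. It preserves $\Lambda^1(\widehat F)$, orders and constant terms. We may therefore apply it to the whole situation, which gives the reduction.

We now have
\[
\theta_{r+1}=g_1\theta_1+\dots+g_r\theta_r+d\nu,\qquad \nu\in t\widehat\co ,
\]
and $\nu\ne0$ because the $\theta_i$ are independent. Replace $\theta_{r+1}$ by $\dlog\nu$. The span does not change, and the exterior product is divided by $\nu$. This contradicts minimality.
\end{proof}

\subsection{Passing to an invariant divisor}

\begin{prop}\label{special}
Let $Z$ and $E$ be as in Lemma \ref{blow}. If $Z$ has a frame of size $s$, then $E$ has a frame of size at most $s+1$.
\end{prop}
\begin{proof}
Extend the valuation of $E$ to the field $F'$ of the frame, and use the notation of \S\ref{limits}. Then $\kappa$ is a finite extension of $\C(E)$. Each $\xi_a$ is a linear form on $\Omega$. Its reduction $\bar\xi_a$ restricts on $\Omega^1_\kappa$ to the derivation $\xi_a$ of $\kappa$.

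Take $\theta_1,\dots,\theta_s$ as in Lemma \ref{limit}. An element of $\Omega$ in their $\widehat F$-span lies in their $\widehat\co$-span. So \eqref{frame} reduces to
\begin{equation}\label{red}
\bar\theta_j(\bar\xi_a)=0,\qquad da+\iota_{\bar\xi_a}\bar\omega\in\kappa\bar\theta_1+\dots+\kappa\bar\theta_s,
\end{equation}
where $da$ now denotes the differential of the image of $a$ in $\kappa$. Write
\[
\bar\theta_j=\beta_j+c_j\dlog t,\qquad \bar\omega=\omega_0+\dlog t\wedge\rho,
\]
with $c_j\in k$, with $\beta_j,\rho\in\Lambda^1(\kappa)$, and with $\omega_0\in\Lambda^2(\kappa)$.

Suppose first that all the $c_j$ are zero. We have
\[
\iota_{\bar\xi_a}\bar\omega=\iota_{\xi_a}\omega_0+(\dlog t)(\bar\xi_a)\,\rho-\rho(\xi_a)\dlog t .
\]
The coefficient of $\dlog t$ in \eqref{red} gives $\rho(\xi_a)=0$. The remaining terms show that $da+\iota_{\xi_a}\omega_0$ lies in the span of $\beta_1,\dots,\beta_s,\rho$. A maximal independent subset of these forms, together with $\omega_0$, is a frame on $E$.

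Otherwise, a $k$-linear change of basis gives $c_1=1$ and $c_j=0$ for $j>1$. Put $\omega_1=\omega_0-\beta_1\wedge\rho$, so that $\bar\omega=\omega_1+\bar\theta_1\wedge\rho$. As $\bar\theta_1(\bar\xi_a)=0$, the form $da+\iota_{\xi_a}\omega_1$ lies in the span of the $\bar\theta_j$. It has no $\dlog t$ term, so it lies in the span of $\beta_2,\dots,\beta_s$. These forms and $\omega_1$ are a frame on $E$.
\end{proof}

\subsection{Descent}

Fix $P\in\pspec A$, and put $Y=\spec(A/P)$ and $L=\Fract(A/P)$. Call an $A$-variety $Z$ \emph{minimal over $Y$} if its image in $\spec A$ is $Y$ and no proper invariant closed subvariety of $Z$ maps onto $Y$. In that case, let $Z_L$ be the generic fibre of $Z\to Y$. It is projective over $L$, and it has no proper nonempty invariant closed subset. In particular it is smooth, because the singular locus of $Z$ is invariant.

\begin{lem}\label{borel}
Let $Z$ be minimal over $Y$. Every element of $N(L)$ can be written as $\sum\ell_i\,da_i$, with $\ell_i\in L$ and $a_i\in A$, in such a way that $\sum\ell_i\xi_{a_i}$ is zero on $\C(Z)$.
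\end{lem}
\begin{proof}
Since $P$ is a Poisson ideal, $\mathfrak e=L\otimes_A\Omega^1_A$ carries the Koszul bracket
\[
[\ell\,da,\ell'\,db]=\ell\ell'\,d\{a,b\}+\ell X_a(\ell')\,db-\ell'X_b(\ell)\,da .
\]
The $L$-linear map $\gamma\mapsto\xi_\gamma$ extending $da\mapsto\xi_a$ preserves brackets. So does the surjection $\mathfrak e\to\Omega^1_L$.

Let $\mathfrak g\subseteq\mathfrak e$ be the preimage of $N(L)$. It consists of those $\gamma$ for which $\xi_\gamma$ kills $L$, and it is a finite-dimensional Lie algebra over $L$. The Koszul bracket vanishes on $N(L)$. Since semisimple Lie algebras are perfect, the solvable radical $\mathfrak r$ of $\mathfrak g$ maps onto $N(L)$. It is enough to show that $\xi_\gamma$ is zero on $\C(Z)$ for all $\gamma\in\mathfrak r$.

The operator $[da,-]$ is a derivation of the bracket of $\mathfrak g$, and the Killing form $K$ satisfies
\[
X_a\big(K(\gamma,\gamma')\big)=K([da,\gamma],\gamma')+K(\gamma,[da,\gamma']).
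\]
As $\mathfrak r=[\mathfrak g,\mathfrak g]^\perp$, it follows that $[da,\mathfrak r]\subseteq\mathfrak r$. Hence the common zero locus in $Z_L$ of the vector fields $\xi_\gamma$ $(\gamma\in\mathfrak r)$ is invariant.

This locus is not empty. Indeed, for large $m$, the algebra $\mathfrak r$ acts linearly on $H^0(Z_L,H^m)$ and preserves the corresponding projective embedding of $Z_L$. Over $\overline L$, its algebraic hull is a connected solvable group. By Borel's theorem, this group fixes a point of $Z_{\overline L}$. By minimality, the zero locus is all of $Z_L$.
\end{proof}

\begin{prop}\label{descent}
Suppose that $Z$ is minimal over $Y$ and has a frame of size $s$. Then $L$ is $k$-logarithmic, of corank $s$.
\end{prop}
\begin{proof}
Put $F=\C(Z)$. We may enlarge the field $F'$ of the frame so that it is Galois over $F$. Let $L'$ be the algebraic closure of $L$ in $F'$. It is a finite extension of $L$.

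\medskip\noindent{\bf Claim 1:} The $\alpha_j$ lie in $\Lambda^1(L')$ and form a basis of $N(L')$.

\smallskip\noindent{\it Proof of the claim.}
Write one of these forms as $\alpha=\sum c_i\dlog z_i$, with the $c_i$ independent over $\Q$. Let $v$ be the valuation of a prime divisor on the normalization of $Z_L$ in $F'$. It lies over a prime divisor $D$ of $Z_L$, with local equation $u$. Since $D$ is not invariant, some $\xi_a(u)$ is a unit at $D$.

In the notation of \S\ref{limits}, write $\alpha=h\dlog u+\sum h_i\,dy_i$, with $y_i\in\co_{Z_L,D}$ and $h,h_i\in\widehat\co$. Then
\[
0=\alpha(\xi_a)=h\,\xi_a(u)/u+\sum h_i\,\xi_a(y_i),
\]
so $h\in u\widehat\co$. Thus $\alpha$ has residue zero at $v$, and all the $v(z_i)$ vanish. Having no zeros or poles on a normal projective $L$-variety, the $z_i$ lie in $L'$.

So $\alpha_j\in\Lambda^1(L')$. The first equation in \eqref{frame} now says that $\alpha_j\in N(L')$. On the other hand, write an element of $N(L)$ as in Lemma \ref{borel}, and take the corresponding combination of the second relations in \eqref{frame}. The terms involving $\omega$ cancel, and we get $N(L)\subseteq\sum F'\alpha_j$. The claim follows. \hfill$\square$

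\medskip
In particular $\sum F'\alpha_j=F'N(L)$ is stable under $\mathrm{Gal}(F'/F)$. We may therefore average $\omega$ over this group and assume that $\omega\in\Lambda^2(F')\cap\Omega^2_F$. Let $\widetilde Z$ be a smooth projective model of $F'$ over $L$ that maps to $Z_L$.

\medskip\noindent{\bf Claim 2:} The image $\omega_{\rm rel}$ of $\omega$ in $\Omega^2_{F/L}$ is zero.

\smallskip\noindent{\it Proof of the claim.}
As $\xi_a(L)\subseteq L$, the Lie derivative $\mathcal L_{\xi_a}$ acts on $\Omega^2_{F/L}$. The form $\omega$ is closed, and $\iota_{\xi_a}\omega\in F\,\Omega^1_L$ by \eqref{frame} and Claim 1. Hence $\mathcal L_{\xi_a}\omega_{\rm rel}=0$.

Suppose $\omega_{\rm rel}$ has a pole along a prime divisor $D$ of $Z_L$ with local equation $u$. Write $\omega_{\rm rel}=u^{-m}\tau$, with $m>0$ and with $\tau$ regular and nonzero along $D$. Then
\[
m\,\xi_a(u)\,\tau=u\,\mathcal L_{\xi_a}\tau\qquad(a\in A).
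\]
So $D$ is invariant, contrary to minimality. Thus $\omega_{\rm rel}$ is regular on $Z_L$. Its pull-back to $\widetilde Z$ is zero by Lemma \ref{hodge}. \hfill$\square$

\medskip
By linear algebra there is $\sigma\in\Omega^2_L$ with $\sigma(X_a,X_b)=\{a,b\}$ for all $a,b$. Let $\mathcal F$ be the space of derivations of $F'$ that are annihilated by the $\alpha_j$. By Claim 1, it is spanned by the $\xi_a$ and the $L$-linear derivations. For $\zeta\in\mathcal F$ we have
\[
\omega(\xi_a,\zeta)=-\zeta(a)=\sigma(\xi_a,\zeta).
\]
On pairs of $L$-linear derivations, $\sigma$ vanishes, and so does $\omega$ by Claim 2. Thus $\omega-\sigma$ vanishes on $\mathcal F$, and
\[
\omega=\sigma+\sum_j\alpha_j\wedge\eta_j\qquad\text{for some }\eta_j\in\Omega^1_{F'} .
\]
Choose a closed point of $\widetilde Z$ at which the $\eta_j$ are regular and the functions occurring in $\omega$ are units. Its residue field $L''$ is a finite extension of $L'$. Restricting the last identity to this point gives a form $\omega''\in\Lambda^2(L'')$ with $\omega''(X_a,X_b)=\{a,b\}$. Together with Claim 1, this verifies Definition \ref{deflog} for the extension $L''$.
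\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

We may assume $P\neq0$. The $A$-variety $Z_0=\spec A$ has a frame of size $\cork A$. Applying Lemma \ref{blow} with $C=Y$ gives an $A$-variety $Z_1$ with image $Y$. If $Z_i$ is not minimal over $Y$, apply the lemma to a proper invariant subvariety mapping onto $Y$, and call the result $Z_{i+1}$.

We have $\dim Y\le\dim Z_i=\dim A-i$. So some $Z_i$ with $i\le\hgt P$ is minimal over $Y$. By Proposition \ref{special}, it has a frame of size at most $\cork A+i$. Proposition \ref{descent} finishes the proof. \qed

\subsection{Proof of Theorem \ref{main}(2)}

The construction generalizes the familiar Poisson subalgebra $\C+(x,y)^2$ of the symplectic plane.

Let $L$ be $k$-logarithmic. Choose an affine Poisson domain with field of fractions $L$, and take $U'\subseteq G$ as in Lemma \ref{model}. Let $\mathfrak f\subseteq\Lie G$ be the annihilator of the $\tilde\alpha_j$. It is defined over $k$.

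Let $G_1$ be a torus whose Lie algebra is identified, over $k$, with $\mathfrak f^*\oplus\C^2$, and put $T=G\times G_1$. Let $\mu$ be the sum of three alternating forms on $\Lie T$: the form $\tilde\omega$, an extension over $k$ to $\Lie G\times\mathfrak f^*$ of the pairing between $\mathfrak f$ and $\mathfrak f^*$, and the standard form on $\C^2$. Then $\mu$ restricts to $\tilde\omega$ on $\Lie G$, and it is nondegenerate on $\mathfrak f\oplus\Lie G_1$.

Inverting $\mu$ on this subspace gives a log-canonical bracket on $T$ with coefficients in $k$. At each point of $T$, the Hamiltonian vector $X^T_a$ is determined by
\begin{equation}\label{charact}
\tilde\alpha_j(X^T_a)=0,\qquad da+\iota_{X^T_a}\mu\in\mathrm{span}(\tilde\alpha_1,\dots,\tilde\alpha_s).
\end{equation}
Let $I\ne0$ be the ideal of $U'\times\{1\}$ in $\co(T)$, and put
\[
A=\{a\in\co(T)\mid X^T_a(I)\subseteq I\},\qquad P=A\cap I .
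\]
Then $A$ is a Poisson subalgebra containing $I^2$, and $P$ is a Poisson prime of $A$. In particular $\Fract A=\C(T)$.

Let $b\in\co(U')$, with Hamiltonian vector field $X_b$ on $U'$. By Lemma \ref{model}(3), we have $db+\iota_{X_b}\omega=\sum h_j\alpha_j$ with $h_j\in\co(U')$. So
\[
\eta=\sum h_j\tilde\alpha_j-\iota_{X_b}\mu
\]
is a section of the cotangent bundle of $T$ along $U'$ that restricts to $db$. Since $I/I^2$ is the conormal module, $b$ has a lift $a\in\co(T)$ with $da=\eta$ along $U'$. By \eqref{charact}, $X^T_a=X_b$ along $U'$, so $a\in A$. It follows that $A/P\cong\co(U')$ as Poisson algebras.

Finally, $\co(T)=A+I$, and $I/I^2$ is a finite $A/P$-module. So $\co(T)$ is a finite $A$-module, and $A$ is affine by the Artin--Tate lemma. \qed

\begin{rem}
Let $L$ be the function field of any surface, and let $f,g\in L$ be algebraically independent. The form $\dlog f\wedge\dlog g$ makes $L$ a $\Q$-logarithmic Poisson field. So surfaces of general type occur as symplectic leaves in Theorem \ref{main}(2). In particular, the log-canonical property itself does not pass to Poisson prime factors.
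\end{rem}

\section{Dimension of strata}

\subsection{Closures of symplectic leaves}

Let $U'$ be a closed subvariety of a torus $G$. For a closed subvariety $V\subseteq U'$, let $\Gamma(V)$ be the lattice of characters of $G$ that are constant on $V$, and put
\[
\delta(V)=\dim G-\rk\Gamma(V)-\dim V .
\]
This is the codimension of $V$ in the smallest coset of a subtorus that contains it. Call $V$ \emph{optimal} if $\delta(V_1)>\delta(V)$ for every closed subvariety $V_1$ with $V\subsetneq V_1\subseteq U'$. Such subvarieties are called cd-maximal in \cite{Po} and geodesic-optimal in \cite[\S4]{HP}. We need the following consequence of Ax's theorem \cite{Ax}, often called weak CIT.

\begin{thm}[{\cite[Corollaire 3.7]{Po}}]\label{cit}
Only finitely many lattices occur as $\Gamma(V)$ with $V\subseteq U'$ optimal.
\end{thm}

\begin{prop}\label{closures}
Let $U'\subseteq G$ be as in Lemma \ref{model}, and put $e=\trdeg Z_p(L')$. There is a dense open set $U'_0\subseteq U'$ with the following property. If $V\subseteq U'$ is a closed Poisson subvariety that meets $U'_0$ and satisfies $Z_p(\C(V))=\C$, then $\codim V\le e$.
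\end{prop}
\begin{proof}
Each lattice $\Gamma$ of characters defines a morphism $U'\to\mathrm{Hom}(\Gamma,\C^*)$. Let $U'_0$ be the open set on which each of the finitely many morphisms given by Theorem \ref{cit} has minimal local fibre dimension. Let $V$ be as in the statement, and put $c=\codim V$ and $\Gamma=\Gamma(V)$.

The Hamiltonian vector fields are tangent to $V$. So, by Lemma \ref{model}(3), the conormal space of $V$ lies in the span of the $\alpha_j$. The space
\[
\Big\{(h_j)\in\C(V)^s\ \Big|\ \sum h_j\,\alpha_j|_V=0\text{ in }\Omega^1_{\C(V)}\Big\}
\]
therefore has dimension $c$. Since $\mathcal L_{X_a}\alpha_j=0$, this space is stable under applying $X_a$ to all coordinates. The entries of its reduced row echelon basis are thus Casimirs of $\C(V)$, that is, complex numbers.

We obtain a $c$-dimensional complex space $W$ of combinations of the $\alpha_j$ that vanish on $V$. By \eqref{inj}, applied to $\C(V)$, the space $W$ lies in the $\C$-span of $\dlog\Gamma$.

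Let $V_1\supseteq V$ be maximal subject to $\delta(V_1)\le\delta(V)$, and put $\Gamma_1=\Gamma(V_1)\subseteq\Gamma$. Then $V_1$ is optimal, and so it is a component of a fibre of $U'\to\mathrm{Hom}(\Gamma_1,\C^*)$. As $V_1$ meets $U'_0$, the subfield $\C(\Gamma_1)$ of $L'$ has transcendence degree $\codim V_1$. The inequality $\delta(V_1)\le\delta(V)$ says that $\rk\Gamma-\rk\Gamma_1\le\dim V_1-\dim V$. Hence
\[
\trdeg\C(\Gamma)\le\codim V_1+\rk\Gamma-\rk\Gamma_1\le c .
\]
So the $L'$-span of $\dlog\Gamma$ has dimension at most $c$. It contains $L'W$, which has dimension $c$, and therefore equals $L'W\subseteq N(L')$. Thus the elements of $\Gamma$ are Casimirs of $L'$, and they generate a field of transcendence degree $c$. This gives $c\le e$.
\end{proof}

\begin{prop}\label{generic}
Let $B$ be an affine Poisson domain with logarithmic field of fractions $L$, and let $0\ne g\in B$. There is a nonzero multiple $f$ of $g$ such that $S=Z_p(B[f^{-1}])$ is affine, $\Fract S=Z_p(L)$, and contraction is a homeomorphism $\pspec B[f^{-1}]\to\spec S$.
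\end{prop}
\begin{proof}
Apply Lemma \ref{model} and Proposition \ref{closures}. Choose a multiple $f$ of $g$ such that $U=\spec B[f^{-1}]$ lies in the open set of that lemma and has its preimage inside $U'_0$.

The field $Z_p(L)$ is finitely generated, of transcendence degree $e$, and is algebraically closed in $L$. Choose an affine domain $S$ with $\Fract S=Z_p(L)$. After further localizing $B$ and $S$, we may assume that $S\subseteq B[f^{-1}]$ and that $\pi\colon U\to\spec S$ is smooth and surjective, with geometrically irreducible fibres. By faithful flatness,
\[
S=B[f^{-1}]\cap\Fract S=Z_p(B[f^{-1}]).
\]

Let $p\in U$ be a closed point, and let $V_p$ be the smallest closed Poisson subset of $U$ containing it. Its ideal is Poisson primitive, hence prime and Poisson rational. The closure in $U'$ of a component of the preimage of $V_p$ satisfies the hypotheses of Proposition \ref{closures}. So $\codim V_p\le e$. But $V_p$ lies in the fibre of $\pi$ through $p$, which is irreducible of codimension $e$. Hence $V_p$ is this fibre.

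It follows that the closed Poisson subsets of $U$ are exactly the closed unions of fibres. Since $\pi$ is open and surjective, these are the preimages of the closed subsets of $\spec S$. Since the fibres are irreducible, irreducible sets correspond to irreducible sets. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{strat}}

We show by noetherian induction that every nonempty closed subset $\Sigma$ of $\pspec A$ has a partition of the required kind. The set $\Sigma$ consists of the Poisson primes containing one of finitely many incomparable Poisson primes $P,Q_1,\dots,Q_m$. Choose $g\in(Q_1\cap\dots\cap Q_m)\setminus P$.

By Theorem \ref{main}, Proposition \ref{generic} applies to $B=A/P$. It gives a multiple $f\notin P$ of $g$ such that
\[
\{Q\in\Sigma\mid f\notin Q\}=\{Q\in\pspec A\mid Q\supseteq P,\ f\notin Q\}
\]
satisfies (1). The complement of this stratum is a proper closed subset of $\Sigma$, to which the induction hypothesis applies. The dimension of the stratum is $\trdeg Z_p(\Fract(A/P))$. So (2) follows from Theorem \ref{main} and Lemma \ref{centre}. \qed

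\begin{rem}
Suppose that $A$ has dimension $n$ and corank $0$. Theorems \ref{main} and \ref{strat} give
\[
\dim\Sigma_i\le\min(\hgt P_i,\ n-\hgt P_i)\le n/2 .
\]
The bound $n/2$ is attained by a product of planes with bracket $\{x,y\}=xy$.
\end{rem}

\subsection{Proof of Theorem \ref{dme}}

Let $P$ be Poisson rational. By Theorem \ref{main}, we may apply Proposition \ref{generic} to $A/P$, and here $S=\C$. So every Poisson prime strictly containing $P$ contains $f$, and $P$ is locally closed. With the results of Oh quoted in the introduction, this proves the equivalence.

The strata are locally closed and are homeomorphic to spectra of affine algebras. So a point of $\pspec A$ is locally closed if and only if it is closed in its stratum.

Now suppose that $\Fract A$ is $\Q$-logarithmic. Let $p$ be a closed point of $\spec A$, and let $V$ be the smallest closed Poisson subset containing it. Then $Z_p(\C(V))=\C$. By Theorem \ref{main} and Lemma \ref{centre}, the field $\C(V)$ has corank $0$.

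Consider the points of $V$ at which $V$ is singular or the bracket has rank less than $\dim V$. They form a proper closed Poisson subset of $V$, which therefore does not contain $p$. Its complement in $V$ is a connected symplectic manifold, and so it is the leaf through $p$. \qed

\section{Applications and an example}

\subsection{Cluster algebras}

Let $K$ be the ambient field of a cluster algebra with a compatible bracket \cite{GSV}, or the function field of a cluster Poisson variety \cite{FG}. Any cluster shows that $K$ is log-canonical. So Theorems \ref{main}--\ref{dme} apply to every affine Poisson subalgebra $A\subseteq K$ with $[K:\Fract A]$ finite.

This covers all finitely generated upper cluster algebras with a compatible bracket, whether or not the frozen variables are inverted. It also covers all affine Poisson partial compactifications of cluster Poisson varieties, and their quotients by finite groups of Poisson automorphisms. No condition on the rank of the exchange matrix is needed. The leaves are algebraic whenever the matrix of the bracket is proportional to a rational matrix.

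\subsection{Quantum algebras at roots of unity}

Let $b$ be an antisymmetric integer matrix, and let $\varepsilon$ be a primitive $\ell$th root of unity. Let $D$ be the division ring of fractions of the quantum torus with relations $T_iT_j=\varepsilon^{b_{ij}}T_jT_i$. Its centre is generated by the monomials $T^u$ with $bu\equiv0\pmod\ell$. Specializing from generic $q$ gives the centre the bracket
\[
\{T^u,T^v\}=\varepsilon^{-1}(u^{T}bv)\,T^uT^v .
\]
After rescaling, this is log-canonical with integer coefficients.

Let $R$ be any order in $D$ that is a Poisson order, in the sense of \cite{BG}, over an affine centre $C$ with this bracket. By Theorem \ref{dme}, all symplectic leaves of $\spec C$ are algebraic, and so they coincide with the symplectic cores of \cite{BG}. These are the sets along which Brown and Gordon show that the algebras $R/\mathfrak mR$ are isomorphic. By Theorem \ref{strat}, they are parametrized by finitely many affine varieties.

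\subsection{The Poisson--Weyl field}

The classical Gelfand--Kirillov problem concerns the Poisson--Weyl field in place of a log-canonical one. That field does not control the Poisson spectrum.

\begin{prop}\label{weyl}
There is an affine Poisson domain that fails the Poisson Dixmier--Moeglin equivalence and whose field of fractions is a Poisson--Weyl field.
\end{prop}
\begin{proof}
By \cite[\S\S4--5]{BLLM}, there are an affine domain $R$ and a nonzero derivation $\partial$ of $R$ such that the equivalence fails for $R[t]$, with $\{R,R\}=0$ and $\{r,t\}=\partial(r)$. Write $R$ as a factor of $\C[y_1,\dots,y_m]$, and lift $\partial$ to $\sum g_i\,\partial/\partial y_i$.

Take the Poisson--Weyl field on $y_0,\dots,y_m,p_0,\dots,p_m$, with $\{y_i,p_i\}=1$. Let $A$ be the subalgebra generated by
\[
y_1,\ \dots,\ y_m,\qquad t=\sum_{i=1}^m g_ip_i,\qquad y_0,\ y_0p_0,\ \dots,\ y_0p_m .
\]
Its field of fractions is the whole field. Computing the brackets of the generators shows that $A$ is a Poisson subalgebra, and that the last $m+2$ generators generate a Poisson ideal $J$. Grading by the degree in $y_0$ gives $A/J\cong\C[y_1,\dots,y_m,t]$, with $\{y_i,t\}=g_i$. So $R[t]$ is a Poisson factor of $A$, and the equivalence fails for $A$.
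\end{proof}

\section{A conjecture}

Theorem \ref{strat} cannot hold word for word at generic $q$. The algebra $U_q(\mathfrak{sl}_2)$ is birational to a quantum torus, yet the annihilators of its finite-dimensional simple modules are dense in its spectrum and are not determined by the centre. We expect, however, that the first assertion of Theorem \ref{dme} survives quantization.

\begin{conj}
Let $q\in\C^*$ be an element of infinite order. Let $R$ be an affine, strongly noetherian complex domain of finite Gelfand--Kirillov dimension. Suppose that $\Fract R$ is the division ring of fractions of a quantum torus whose parameters are integer powers of $q$. Then $R$ satisfies the Dixmier--Moeglin equivalence.
\end{conj}

For uniparameter CGL extensions this follows from \cite{GLe}. We have no proof in general, because Lemma \ref{blow} has no direct analogue for a prime ideal equal to its own square.

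\end{document}
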